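\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\el}{\mathfrak{l}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\art}{art}

\title{A closed formula for Shimura's canonical modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a quaternion division algebra over a totally real field $F$, split at
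exactly one real place. Shimura proved that the unit group of a maximal order of $B$
has a canonical model, whose special points give the Hilbert class fields of the CM
fields in $B$. Nagano and Shiga identified the modular function of this model for
sixteen algebras, in six cases only up to a quadratic twist. We determine it for every
$F$ and every $B$. We write down a Poincar\'e series $\theta$ of weight four such that
$J=\theta^3/(4\theta\theta''-5\theta'^2)$ and $J'^2/\theta$ generate the function field
of the canonical model. For all but finitely many CM fields $M\subset B$, one value of
$J$ generates the Hilbert class field of $M$ over the compositum of $M$ and the narrow
Hilbert class field of $F$. The Laurent coefficients of $\theta$ give generators for
every $M$. We also complete the hypergeometric description for all algebras attached to
compact arithmetic triangle groups.
\end{abstract}

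\section{Introduction}

This paper concerns the following case of Hilbert's twelfth problem:
``Write down a modular function whose special values generate the Hilbert class field
$C(M)$ of a CM field $M$.''

(a) If $M$ is imaginary quadratic, the answer is the function $j$. In general, let $F$
be the maximal real subfield of $M$, and let $k$ be the narrow Hilbert class field of
$F$. Shimura \cite{S67} embeds $M$ in a quaternion algebra $B$ over $F$ which splits at
one real place. He proves that the curve attached to the unit group of a maximal order
has a canonical model over $k$, and that the coordinates of a fixed point of $M$ generate
$C(M)$ over $Mk$. This is an existence theorem. When $B$ is a division algebra there is
no cusp, so there is no $q$-expansion by which to recognize the right functions.

The main theorem of Nagano and Shiga \cite[Theorem 3.1]{NS} treats the sixteen algebras
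in Takeuchi's list \cite{Tak} whose unit group is a compact triangle group. For the ten
scalene triangles, the canonical function is a normalized inverse Schwarz map $\varphi$.
For the six isosceles triangles it is either $\varphi$ or a certain multiple
$\tilde\varphi$; the choice is left open, apart from a numerical decision for
$\Delta(3,3,5)$. Two further algebras in the list have quadrangle unit groups and are
excluded. One of them has discriminant $6$ over $\Q$. Its model is Ihara's conic (see
Elkies \cite{Elk}), and Shiga returned to it in \cite{Shg}. CM points for triangle
groups were computed by Voight \cite{V06}. Outside Takeuchi's list, many individual
models have been found, for example by Elkies \cite{Elk}, by Guo and Yang \cite{GY} with
Borcherds products over $\Q$, and numerically by Voight and Willis \cite{VW}. We know of
no earlier formula for the canonical modular functions which holds for all $B$.

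(b) We prove the following results.

(i) For every $F$, every $B$ and every maximal order, we define an absolutely convergent
series $\theta$ of weight four. The functions
\[
J=\frac{\theta^3}{4\theta\theta''-5\theta'^2},\qquad Y=\frac{J'^2}{\theta}
\]
generate over $k$ the function field of the canonical model (Theorem~\ref{main}~(I)).
There is no condition on the genus or the class number, and no constant or twist remains
to be found. The same expression, applied to the Eisenstein series of weight four,
gives $j/960$.

(ii) We have $C(M)=Mk(J(z_0))$ for all but finitely many CM fields $M\subset B$, where
$z_0$ is any regular fixed point of $M$. For every $M$ without exception, $C(M)$ is
generated over $Mk$ by monomials in the Laurent coefficients of $\theta$ at $z_0$
(Theorem~\ref{main}~(II), (III)).

(iii) For the eighteen division algebras in Takeuchi's list we give the hypergeometric
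form of the answer (Theorem~\ref{hyp}). In all six isosceles cases the twisted function
is the canonical one, and both quadrangle cases give the same conic. In seven scalene
cases $k\neq F$, and we determine exactly when $\varphi(z_0)$ generates $C(M)$ over $M$
alone.

Several ideas come from earlier work. For $SL_2(\Z)$, Bengoechea \cite{Ben} showed that
Poincar\'e series with CM poles are algebraic up to a cusp form, and she removed the cusp
form by Hecke operators; see also Brown and Fonseca \cite{BF}. We use the same device.
The rationality of the Schwarzian equation is due to Ihara \cite{Iha}. The algebraicity
of normalized Taylor coefficients at CM points goes back to Shimura \cite{S75b}; see
\cite{VW}, and Geng \cite{Gen}, who relates such expansions to the Schwarzian derivative
attached to a form. What we add is a choice of poles and coefficients which is compatible
with the Galois group over $k$ but has no geometric symmetry, together with a proof that
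one such form determines the whole model.

Section 2 recalls Shimura's theorem and describes the Galois action near CM points.
Section 3 constructs $\theta$ and proves the main theorem. Section 4 treats the triangle
classes, and Section 5 contains examples.

\section{Quaternion algebras and Shimura's complex multiplication theorem}

\subsection{Unit groups and forms of weight four}

Let $F\subset\R$ be a totally real number field with class number $h(F)$. Let $B$ be a
quaternion division algebra over $F$ which splits at the given real place and ramifies at
the other real places. We fix an embedding $B\subset M_2(\R)$ and a maximal order $\OO$.
We write $D$ for the discriminant of $B$, and $B^+$ for the group of elements of totally
positive reduced norm. Put
\[
\Gamma^1=\{\gamma\in\OO:\Nrd\gamma=1\},\quad \Gamma=\OO^\times\cap B^+,\quad
\Gamma^*=\{\gamma\in B^+:\gamma\OO=\OO\gamma\}.
\]
The prefix $P$ denotes the image in $\Aut(\HH)=PSL_2(\R)$, where $\HH$ is the upper half
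plane. A hat denotes finite adeles, and $K=\hat\OO^\times$.

We use the following standard facts \cite{MR,V21}. Strong approximation holds for the norm
one group. Every totally positive integer of $F$ is a reduced norm from $\OO$ (Eichler).
The commensurator of $P\Gamma$ is $PB^+$. For $\pp\nmid D$, the maximal orders of $B_\pp$
are the vertices of a regular tree, and $\Gamma^1$ is transitive on the neighbours of
$\OO_\pp$. For $\pp\mid D$, the quotient of $\OO$ by the two-sided prime
$\mathfrak P$ over $\pp$ is a finite field.

For a M\"obius transformation $g$ put $(f|g)(z)=f(gz)g'(z)^2$. By a \emph{form} we mean a
meromorphic function $f$ on $\HH$ with $f|\gamma=f$ for all $\gamma\in\Gamma$. We identify
it with the meromorphic quadratic differential $f\,dz^2$ on the compact curve
$\Gamma\backslash\HH$. Let $S$ be the space of forms holomorphic on $\HH$. These are the
quadratic differentials with at most simple poles at the elliptic points and no other poles.

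\begin{lem}\label{stab}
A nonzero form $f$ has a zero in $\HH$. Its stabilizer in $\Aut(\HH)$ is contained in
$P\Gamma^*$.
\end{lem}

\begin{proof}
By the valence formula, the weighted number of zeros minus poles is a positive multiple of
the area of $\Gamma\backslash\HH$. So $f$ has a zero. The stabilizer $A$ preserves the
infinite closed discrete set of zeros, hence is discrete. Thus $[A:P\Gamma]<\infty$ and
$A\subset PB^+$. For $\pp\nmid D$, the group $A$ has a finite orbit in the tree at $\pp$,
so it fixes a point of the tree. The only point fixed by $\Gamma^1$ is $\OO_\pp$. Hence
$A$ normalizes $\OO$.
\end{proof}

\subsection{The canonical model}

Call $\xi\in B$ \emph{elliptic} if its eigenvalues are not real. Then $M=F(\xi)$ is a CM
field, and $\xi$ has one fixed point $z_\xi\in\HH$. Its image $P_\xi$ in
$\Gamma\backslash\HH$ is a \emph{CM point}. If $\OO_M\subset\OO$, we call $z_\xi$ a
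\emph{regular fixed point} of $M$. Let $\mu(\xi)$ be the eigenvalue of $\xi$ on the column
vector $(z_\xi,1)$. We regard $M$ as a subfield of $\C$ through $\mu$. For
$b\in B^\times$, the number $\mu(b\xi b^{-1})$ equals $\mu(\xi)$ if $\det b>0$, and
$\overline{\mu(\xi)}$ if $\det b<0$.

\paragraph{[Shimura's theorem]} (\cite[Theorems 3.2 and 3.3]{S67})
Let $k$ be the narrow Hilbert class field of $F$. There are a smooth projective curve $V$
over $k$ and an isomorphism $\psi:\Gamma\backslash\HH\to V(\C)$ such that
\begin{equation}\label{shim}
Mk(\psi(z_0))=C(M)
\end{equation}
for every CM field $M\subset B$ quadratic over $F$ and every regular fixed point $z_0$ of
$M$. The pair $(\psi,V)$ is unique up to isomorphism over $k$.

\begin{df}
The pair $(\psi,V)$ is the \emph{canonical model}. We identify $V(\C)$ with
$\Gamma\backslash\HH$, and regard $k(V)$ as a field of functions on $\HH$. This field
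determines $(\psi,V)$.
\end{df}

We also need the adelic description. For a compact open subgroup $U\subset\hat B^\times$,
the space $B^\times\backslash((\C\smallsetminus\R)\times\hat B^\times)/U$ is the set of
complex points of a smooth projective curve $X_U$ over $F$. Let $\art$ denote the
reciprocity maps on finite ideles, with the sign convention that makes (S3) true. Let
$F^\times_+$ be the group of totally positive elements.
\begin{itemize}
\item[(S1)] If $h^{-1}U'h\subset U$, the map $X_{U'}\to X_U$, $[z,g]\mapsto[z,gh]$, is
defined over $F$.
\item[(S2)] The geometric components of $X_U$ correspond to
$\hat F^\times/F_+^\times\Nrd U$ by $[z,g]\mapsto\Nrd g$ $(z\in\HH)$. Each is defined over
the class field of $F_+^\times\Nrd U$. The points $[z,1]$ with $z\in\HH$ form the
component $(B^+\cap U)\backslash\HH$.
\item[(S3)] If $M=F(\xi)$ and $\sigma\in\Aut(\C/M)$ induces $\art_M(t)$ with
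$t\in\hat M^\times$, then $\sigma[z_\xi,g]=[z_\xi,tg]$.
\item[(S4)] Complex conjugation $\iota$ acts by $\iota[z,g]=[\bar z,g]$.
\end{itemize}
For (S1)--(S3) see \cite{Del} and \cite[\S1]{Car}; for (S4) see \cite{S75a,MS}.
By (S3), $\art_M(t)$ fixes $[z_\xi,1]\in X_K$ exactly when
$t\in M^\times(\hat M^\times\cap K)$. So the component $\Gamma\backslash\HH$ of $X_K$
satisfies \eqref{shim}, and it is $V$.

We note two consequences. First, for sufficiently small $U$, the ramification index of
$X_U\to X_K$ above a point is its elliptic order. Hence $\Aut(\C/F)$ preserves elliptic
orders on $X_K$, and $\Aut(\C/k)$ preserves $S$. Second, let $\alpha\in B^+$. Since
$\OO\cap\alpha^{-1}\OO\alpha$ is an Eichler order, we have
$\Nrd(K\cap\alpha^{-1}K\alpha)=\hat\OO_F^\times$. Therefore the curve
$V_\alpha=(\Gamma\cap\alpha^{-1}\Gamma\alpha)\backslash\HH$ and the two maps
\begin{equation}\label{corr}
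V_\alpha\rightrightarrows V,\qquad z\mapsto z,\quad z\mapsto\alpha z,
\end{equation}
are defined over $k$.

\subsection{The Galois action at CM points}

The first lemma restates the reciprocity law so that it covers automorphisms which do not
fix $M$.

\begin{lem}\label{genus}
Let $\xi$ be elliptic. For each $\sigma\in\Aut(\C/k)$ there is $\kappa\in K$ such that
$\xi'=\kappa\xi\kappa^{-1}$ lies in $B$ and
\begin{equation}\label{rec}
\sigma P_\xi=P_{\xi'},\qquad \sigma\mu(\xi)=\mu(\xi'),\qquad
\sigma|_{F^{\rm ab}}=\art_F(\Nrd\kappa).
\end{equation}
Conversely, each $\kappa\in K$ with $\kappa\xi\kappa^{-1}\in B$ satisfies \eqref{rec} for
some $\sigma\in\Aut(\C/k)$.
\end{lem}

\begin{proof}
Write $\sigma=\iota^\epsilon\sigma_0$, where $\epsilon\in\{0,1\}$ and $\sigma_0$ fixes
$M=F(\xi)$. Let $\sigma_0$ induce $\art_M(t)$. Then $\sigma P_\xi=[\iota^\epsilon z_\xi,t]$.
This point lies on $V$, so there is $b\in B^\times$ such that $\det b$ has sign
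$(-1)^\epsilon$ and $\kappa=bt\in K$. Now $\xi'=b\xi b^{-1}$ and
$z_{\xi'}=b(\iota^\epsilon z_\xi)$, which gives the first two equalities. The number
$\Nrd b$ is positive at the other real places, so its finite idele has Artin symbol
$\iota^\epsilon$. Also $\art_F(\Nrd t)=\sigma_0|_{F^{\rm ab}}$. This gives the third.

Conversely, given $\kappa$, the Skolem--Noether theorem gives $b\in B^\times$ with
$\xi'=b\xi b^{-1}$. Then $t=b^{-1}\kappa$ lies in $\hat M^\times$. Define $\epsilon$ by the
sign of $\det b$, and choose $\sigma_0$ inducing $\art_M(t)$. The same computation proves
\eqref{rec}, and the third equality shows that $\sigma$ fixes $k$.
\end{proof}

Put $w_\xi=(z-z_\xi)/(z-\bar z_\xi)$. If $P=P_\xi$ has elliptic order $e\geq1$, then
$u_P=w_\xi^e$ is a local parameter at $P$, well defined up to a constant factor. An element
$\sigma\in\Aut(\C/k)$ induces a semilinear isomorphism from the completed local ring at $P$
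to the one at $\sigma P$.

\begin{lem}\label{lin}
For every CM point $P$ we have $\sigma(u_P)\in\C^\times u_{\sigma P}$.
\end{lem}

\begin{proof}
An element $\alpha\in F(\xi)^\times$ multiplies $w_\xi$ by
$m=\overline{\mu(\alpha)}/\mu(\alpha)$. Choose $\alpha$ so that $m$ is not a root of unity.
Let $Z\subset V\times V$ be the image of \eqref{corr}. At $(P,P)$ it has the branch
$u_2=m^eu_1$, where $u_1,u_2$ are the copies of $u_P$ on the two factors. Since $Z$ is
defined over $k$, it has at $(\sigma P,\sigma P)$ the formal branch
$v_2=\sigma(m^e)v_1$, where $v=\sigma(u_P)$.

Let $z'\in\HH$ lie over $\sigma P$, and put $u'=u_{\sigma P}$. Every branch of $Z$ at
$(\sigma P,\sigma P)$ is the graph of an element of $\Gamma\alpha\Gamma$ which fixes $z'$.
Such an element is a rotation about $z'$, so the branch has an equation $u_2'=m'u_1'$.
Writing $v=h(u')$, we get $h(m'u')=\sigma(m^e)h(u')$. The linear terms give
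$m'=\sigma(m^e)$. This is not a root of unity, so the higher terms of $h$ vanish.
\end{proof}

We write $\{f,t\}$ for the Schwarzian derivative of $f$ with respect to $t$. It satisfies
\begin{equation}\label{chain}
\{f,t\}\,dt^2=\{f,s\}\,ds^2+\{s,t\}\,dt^2 .
\end{equation}
The next lemma and its method are Ihara's \cite{Iha}.

\begin{lem}\label{ihara}
If $t\in k(V)$ is not constant, then $\{z,t\}\in k(V)$.
\end{lem}

\begin{proof}
The function $s=\{z,t\}$ lies in $\C(V)$. Take $\alpha\in B^+\smallsetminus\Gamma^*$. By
\eqref{chain},
\[
s\,dt^2-\alpha^*(s\,dt^2)=\{t\circ\alpha,t\}\,dt^2 .
\]
The right side is a differential on $V_\alpha$ defined over $k$. Hence, for
$\sigma\in\Aut(\C/k)$, the form $(s^\sigma-s)\,dt^2$ is fixed by $\alpha$. It vanishes by
Lemma~\ref{stab}.
\end{proof}

\section{The canonical modular functions for an arbitrary quaternion algebra}

\subsection{The series}

We make three auxiliary choices. The results hold for any such choices.

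\paragraph{[A Hecke operator]}
Take a prime $\el\nmid D$ with a totally positive generator $\ell$, and $\beta\in\OO$ with
$\Nrd\beta=\ell$. Put
\[
Tf=\sum_{\beta'\in\Gamma\backslash\Gamma\beta\Gamma}f|\beta' .
\]
The double coset consists of all elements of $\OO\cap B^+$ whose reduced norm generates
$\el$. It is normalized by $\Gamma^*$, so $T$ commutes with $\Gamma^*$. By \eqref{corr},
$T$ commutes with $\Aut(\C/k)$. Choose a nonzero polynomial $\chi\in k[X]$ with
\[
\chi(T)S=0 .
\]
For example, the characteristic polynomial of $T$ on $S$ will do, since it is fixed by
$\Aut(\C/k)$.

\paragraph{[A CM field]}
If $h(F)$ is odd, put $Q=\emptyset$. Otherwise choose a finite set $Q$ of primes not
dividing $2\el D$ with the following property:
\begin{equation}\label{Q}
\begin{gathered}
\text{if $a\in F^\times$ generates the square of an ideal and is a square}\\
\text{in $F_{\mathfrak q}$ for all $\mathfrak q\in Q$, then $a$ is a square in $F$.}
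\end{gathered}
\end{equation}
Such a set exists. Indeed, only finitely many classes modulo squares generate squares of
ideals, and a nonsquare remains a nonsquare at infinitely many primes. By weak
approximation, choose a CM field $E=F(\sqrt{-\delta})$ in which the primes dividing $\el D$
are inert and the primes in $Q$ ramify. It embeds in $B$. Fix $\xi_0\in B$ with
$\xi_0^2=-\delta$, and identify $E$ with $F(\xi_0)$.

\paragraph{[A coefficient]}
If $h(F)$ is odd, put $L=E$ and $\lambda=1+\sqrt{-\delta}$. Otherwise let $L$ be the genus
field of $E/F$, that is, the class field of $F_+^\times N_{E/F}(\hat\OO_E^\times)$, and let
$\lambda$ generate a normal basis of $L/F$. This genus field contains $E$ and is a
compositum of quadratic extensions of $k$. In both cases the conjugates of $\lambda$ under
${\rm Gal}(L/F)$ are linearly independent over $F$.

\medskip
Now put
\[
\GG=B\cap\{\kappa\xi_0\kappa^{-1}:\kappa\in K\},\qquad
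\lambda(\kappa\xi_0\kappa^{-1})=\art_F(\Nrd\kappa)(\lambda).
\]
Thus $\GG$ is the set of square roots of $-\delta$ in $B$ which are everywhere locally
equivalent to $\xi_0$. The coefficient $\lambda(\xi)$ is well defined, because $\kappa$ is
unique up to $\hat E^\times\cap K\subset\hat\OO_E^\times$. It is invariant under
conjugation by $\Gamma$.

\begin{df}
We set
\begin{equation}\label{series}
\Theta(z)=\sum_{\xi\in\GG}\lambda(\xi)
\left(\frac{z_\xi-\bar z_\xi}{(z-z_\xi)(z-\bar z_\xi)}\right)^{2},\qquad
\theta=\chi(T)\Theta,
\end{equation}
and
\begin{equation}\label{JY}
J=\frac{\theta^3}{4\theta\theta''-5\theta'^2},\qquad Y=\frac{J'^2}{\theta}.
\end{equation}
\end{df}

In other words, $\Theta\,dz^2=\sum\lambda(\xi)(dw_\xi/w_\xi)^2$. For $z\in\HH$ let $c(z)$ be
the sum of the $\lambda(\xi)$ over the $\xi\in\GG$ with $z_\xi=z$. There are at most two
such elements, and they differ by a sign. The function $c$ descends to $V(\C)$.

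\begin{prop}\label{rat}
The series $\Theta$ converges absolutely and locally uniformly away from the points $z_\xi$
and defines a form. The differential $\theta\,dz^2$ is defined over $k$.
\end{prop}

\begin{proof}
By Lemma~\ref{genus}, the points $P_\xi$ with $\xi\in\GG$ form the Galois orbit of
$P_{\xi_0}$ over $k$. So the $z_\xi$ fall into finitely many $\Gamma$-orbits, and there are
$O(\exp R)$ of them within hyperbolic distance $R$ of a given point. The term of $\xi$ has
absolute value $|\lambda(\xi)|\,({\rm Im}\,z)^{-2}\sinh^{-2}d(z,z_\xi)$. This proves
convergence. The group $\Gamma$ permutes the terms.

Let $\sigma\in\Aut(\C/k)$ and $P=P_\xi$ with $\xi\in\GG$, and take $\kappa$ as in
\eqref{rec}. Conjugation by $\kappa$ maps $\{\pm\xi\}\cap\GG$ onto $\{\pm\xi'\}\cap\GG$. It
changes the coefficients by $\art_F(\Nrd\kappa)$, which agrees with $\sigma$ on $L$. Hence
\begin{equation}\label{equiv}
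c(\sigma P)=\sigma c(P).
\end{equation}
Let $e$ be the order of $P$. The difference $\Theta\,dz^2-c(P)e^{-2}(du_P/u_P)^2$ is regular
at $P$ if $e=1$, and has at most a simple pole if $e>1$. By Lemma~\ref{lin}, $\sigma$ takes
$du_P/u_P$ to $du_{\sigma P}/u_{\sigma P}$. Together with \eqref{equiv} this gives
$\Theta^\sigma-\Theta\in S$. Therefore
$\theta^\sigma-\theta=\chi(T)(\Theta^\sigma-\Theta)=0$.
\end{proof}

\subsection{Absence of symmetries}

\begin{prop}\label{sym}
The form $\theta$ is not zero, and its stabilizer in $\Aut(\HH)$ is $P\Gamma$.
\end{prop}

\begin{proof}
(step 1) \emph{If a form $f$ has a pole at the fixed point $z_1$ of a subfield of $B$ which
is $F$-isomorphic to $E$, then $\chi(T)f\neq0$.}

Let $\Lambda=B^+\cap\OO[1/\ell]^\times$, and let $v_0$ be the vertex $\OO_\el$ of the tree
at $\el$. The group $\Lambda$ is transitive on the vertices, and the stabilizer of $v_0$ is
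$\ell^\Z\Gamma$. For $g\in\Lambda$, let $p(g^{-1}v_0)$ be the principal part of $f|g$ at
$z_1$. This defines a nonzero function $p$ on the vertices. The neighbours of $g^{-1}v_0$ are
the $(\beta'g)^{-1}v_0$, so replacing $f$ by $Tf$ replaces $p$ by $Ap$, where $A$ is the
adjacency operator.

Since $f$ has finitely many poles modulo $\Gamma$, the support of $p$ is a finite union of
orbits of the stabilizer of $z_1$ in $\Lambda$. These orbits are finite, because
$E_\el^\times/F_\el^\times$ is compact. Let $v$ be a vertex of the support farthest from
$v_0$. Let $v'$ lie $\deg\chi$ steps beyond $v$, away from $v_0$. Then $(\chi(A)p)(v')$ is
$p(v)$ times the leading coefficient of $\chi$, which is not zero.

The number $c(z_{\xi_0})$ is a nonempty sum of conjugates of $\lambda$, so it is not zero.
Hence $\theta\neq0$.

(step 2) \emph{An element of the stabilizer is represented by $\gamma=s\kappa\in B^+$, where
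$s\in\hat F^\times$, $\kappa\in K$, and $\art_F(\Nrd\kappa)$ is trivial on $L$.}

By Lemma~\ref{stab} it is represented by some $\gamma\in\Gamma^*$. Then
$\chi(T)(\Theta|\gamma-\Theta)=0$, and step 1 gives $c(\gamma z_{\xi_0})=c(z_{\xi_0})$. One
summand on the right is $\lambda$. By linear independence of the conjugates, there is
$\xi=\kappa\xi_0\kappa^{-1}\in\GG$ with $z_\xi=\gamma z_{\xi_0}$ and $\lambda(\xi)=\lambda$.
So $\art_F(\Nrd\kappa)$ is trivial on $L$. Since $E\subset L$, Lemma~\ref{genus} gives
$\mu(\xi)=\mu(\xi_0)$. The real matrices $\xi$ and $\gamma\xi_0\gamma^{-1}$ now share a
nonreal eigenvalue and its eigenvector, so they are equal.

Thus $t=\kappa^{-1}\gamma$ lies in $\hat E^\times$ and normalizes $\hat\OO$. For
$\pp\nmid D$ the latter condition means $t_\pp\in F_\pp^\times\OO_\pp^\times$. The same holds
for $\pp\mid D$, because $\pp$ is inert in $E$. So $t=st_0$ with $s\in\hat F^\times$ and
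$t_0\in\hat E^\times\cap K$. Replace $\kappa$ by $\kappa t_0$.

(step 3) \emph{The ideal $\mathfrak a$ of $s$ is principal.}

We have $\mathfrak a^2=(\Nrd\gamma)$, which suffices if $h(F)$ is odd. Suppose that $h(F)$ is
even. Since $\Nrd\gamma$ is totally positive, $\art_F(s^2)$ is trivial on $L$. Hence
$s^2=aN_{E/F}(u)$ with $a\in F_+^\times$ and $u\in\hat\OO_E^\times$. At an odd ramified
prime the norm of a unit is a square, so $a$ is a square at every $\mathfrak q\in Q$. Also
$(a)=\mathfrak a^2$. By \eqref{Q}, $a$ is a square, and $\mathfrak a$ is principal.

Dividing $\gamma$ by a generator of $\mathfrak a$, we obtain an element of
$B^+\cap K=\Gamma$.
\end{proof}

For a nonzero meromorphic function $f$ put $x[f]=(4ff''-5f'^2)/f^3$, so that
$J=1/x[\theta]$. If locally $f=\eta'^2$, and $\phi=f'/f$, then
\begin{equation}\label{xf}
f\,x[f]=4\phi'-\phi^2=8\{\eta,z\}.
\end{equation}
By \eqref{chain}, $x[f|g]=x[f]\circ g$ for every complex M\"obius transformation $g$.

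\begin{prop}\label{rigid}
The function $J$ is a nonconstant element of $\C(V)$. If $g\in PGL_2(\C)$ and $J\circ g=J$ on
a nonempty open subset of $\HH\cap g^{-1}\HH$, then $g\in P\Gamma$.
\end{prop}

\begin{proof}
(step 1) Fix $z_1$ and put $y=z-z_1$. If $f=ay^m+\cdots$ with $a\neq0$ and $m\in\Z$, then
\begin{equation}\label{lead}
x[f]=-m(m+4)a^{-1}y^{-m-2}+O(y^{-m-1}).
\end{equation}
By Lemma~\ref{stab}, $\theta$ has a zero. So $x[\theta]\in\C(V)$ has a pole and is not
constant.

(step 2) \emph{If $f$ vanishes at $z_1$ and $x[f_1]=x[f]$ near $z_1$, then $f_1=f$.}

The function $x[f]$ has a pole of order $m+2\geq3$. By \eqref{lead}, $f_1$ has the same
leading term $ay^m$ as $f$. Suppose that $f_1=f\exp h$ with $h=\varepsilon y^n+\cdots$,
$\varepsilon\neq0$, $n\geq1$. By \eqref{xf},
\[
f\,x[f]\,(\exp h-1)=4h''-2\phi h'-h'^2 .
\]
The coefficients of $y^{n-2}$ give $-m(m+4)=4n(n-1)-2mn$, that is,
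\[
(m-n)^2+n(3n-4)+4m=0 .
\]
This is impossible for $m,n\geq1$.

(step 3) The intersection of two round discs on the sphere is connected, so $J\circ g=J$ on
all of $\HH\cap g^{-1}\HH$. If $g^{-1}\HH\not\subset\HH$, then $J\circ g$ continues $J$
meromorphically across a boundary point of $\HH$. Every $\Gamma$-orbit accumulates at that
point, so $J$ would be constant. The same argument applies to $g^{-1}$. Hence
$g\in\Aut(\HH)$. Now $x[\theta|g]=x[\theta]$, so $\theta|g=\theta$ by step 2.
Proposition~\ref{sym} gives $g\in P\Gamma$.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Main Theorem]\label{main}
Let $F$ be any totally real field, $B$ any quaternion division algebra over $F$ split at
exactly one real place, and $\OO$ any maximal order. Let $k$ be the narrow Hilbert class
field of $F$. Define $\theta$, $J$, $Y$ by \eqref{series} and \eqref{JY}.

{\rm(I)} We have $k(V)=k(J,Y)$. Thus the canonical model is the smooth projective model over
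$k$ of the plane curve parametrized by $z\mapsto(J(z),Y(z))$.

{\rm(II)} For all but finitely many CM quadratic extensions $M/F$, and every regular fixed
point $z_0$ of an embedding of $M$ in $B$, the value $J(z_0)$ is finite and
\[
C(M)=Mk\bigl(J(z_0)\bigr).
\]

{\rm(III)} Let $z_0$ be a regular fixed point of any $M$. Put $w=(z-z_0)/(z-\bar z_0)$ and
write
\[
\theta(z)\,dz^2=\Bigl(\sum_n b_nw^n\Bigr)\Bigl(\frac{dw}{w}\Bigr)^2 .
\]
Then $C(M)$ is generated over $Mk$ by the finite products $\prod b_n^{m_n}$ of nonzero
coefficients with $m_n\in\Z$ and $\sum nm_n=0$.
\end{thm}

Only part (II) uses the Andr\'e--Oort theorem, and only in the following form. \emph{An
irreducible curve in $V\times V$ which dominates both factors and contains infinitely many
pairs of CM points is the image of the graph of an automorphism of $\HH$.} Since $V\times V$
is of abelian type, this follows from Tsimerman's theorem \cite{Tsi}; see also \cite{PST}.

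\begin{proof}
(step 1) \emph{$J$ and $Y$ lie in $k(V)$.}

Take a nonconstant $t\in k(V)$ and write $\theta\,dz^2=f\,dt^2$. Then $f\in k(V)$ by
Proposition~\ref{rat}. With subscripts denoting derivatives in $t$, formulas \eqref{chain}
and \eqref{xf} give
\begin{equation}\label{Jt}
\frac fJ=\frac{4ff_{tt}-5f_t^2}{f^2}-8\{z,t\},\qquad Y=\frac{J_t^2}{f}.
\end{equation}
Now apply Lemma~\ref{ihara}.

(step 2) \emph{Proof of} (I).

Take $t=J$ in \eqref{Jt}, so that $f=1/Y$. The field $\C(J,Y)$ is stable under $d/dJ$, so it
contains $\{z,J\}$. Let $V\to V_0$ be the covering which corresponds to
$\C(J,Y)\subset\C(V)$, and let $z_1,z_2\in\HH$ lie over the same general point of $V_0$.
There is a local biholomorphism $g$ with $gz_1=z_2$ which preserves every function in
$\C(J,Y)$. It preserves $J$ and $\{z,J\}$, so $\{g,J\}=\{z,J\}$. By \eqref{chain},
$\{g,z\}=0$, and $g$ is a M\"obius transformation. Proposition~\ref{rigid} gives
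$g\in P\Gamma$. Hence the covering has degree one. Since $k(V)$ and $\C$ are linearly
disjoint over $k$, we get $k(J,Y)=k(V)$.

(step 3) \emph{Proof of} (II).

Consider the curve $J(P)=J(P')$ in $V\times V$. Each component dominates both factors. If a
component contains infinitely many pairs of CM points, it is the image of the graph of some
$g\in\Aut(\HH)$. Then $J\circ g=J$, and the component is the diagonal by
Proposition~\ref{rigid}. So, for all CM points $P$ outside a finite set, $J(P)$ is finite
and is not taken at any other CM point.

Let $P$ be such a point, and let $\sigma\in\Aut(\C/k)$ fix $J(P)$. Then $J(\sigma P)=J(P)$,
and $\sigma P$ is a CM point by Lemma~\ref{genus}. Hence $\sigma P=P$. Thus $k(J(P))$ is the
field of definition $k(P)$ of $P$, and \eqref{shim} gives (II).

(step 4) \emph{Proof of} (III).

Let $P$ be the image of $z_0$, and $e$ its order. Then $b_n=0$ unless $e\mid n$. Let
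$\sigma\in\Aut(\C/k)$, choose $z'\in\HH$ over $\sigma P$, and let $\tilde w$ and
$\tilde b_n$ be the coordinate and the coefficients at $z'$. By Proposition~\ref{rat} and
Lemma~\ref{lin}, there is $\rho\in\C^\times$ with $\tilde b_{ej}=\rho^j\sigma(b_{ej})$ for
all $j$. So $\sigma$ takes each product in (III) to the corresponding product at $z'$. If
$\sigma P=P$, we may take $z'=z_0$, and $\sigma$ fixes all the products.

Conversely, suppose that $\sigma$ fixes all of them. The character
$(m_n)\mapsto\prod(\tilde b_n/b_n)^{m_n}$ then depends only on $\sum nm_n$. Since $\C^\times$
is divisible, there is $r\in\C^\times$ with $\tilde b_n=r^nb_n$ for all $n$. Define a
M\"obius transformation $g$ by $w\circ g=r\tilde w$. Then $gz'=z_0$, and $\theta|g=\theta$
near $z'$. Hence $J\circ g=J$ near $z'$, and Proposition~\ref{rigid} gives $\sigma P=P$.
So the products generate $k(P)$ over $k$, and \eqref{shim} finishes the proof.
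\end{proof}

\begin{rem}
Part (III) applies to every CM field $M$. Indeed, let the finite ramification of $B$ be a
nonempty set of primes inert in $M$, of the required parity, and take $\OO\supset\OO_M$. If
$M\cap\OO$ is not maximal, the same proofs give its ring class field in place of $C(M)$.
\end{rem}

\begin{rem}
The construction uses no knowledge of $V$. By the Eichler--Shimura isomorphism, one may take
for $\chi$ the characteristic polynomial of $T$ on $H^1(P\Gamma,B^0)$, where $B^0$ is the
trace zero part of $B$. This is linear algebra over $F$. On the other hand, we do not
construct the constants. As in Shimura's theorem, $k$ is the ground field, and for even
$h(F)$ we also use its multiquadratic extension $L$.
\end{rem}

\begin{rem}
Our proof of (II) gives no bound for the exceptional set. Some exceptions have to be allowed
for this function: $J$ vanishes at every elliptic point of order at least three which is not
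a pole of $\theta$, whatever the class number of its field.
\end{rem}

\section{The hypergeometric form of the canonical model for the triangle classes}

Now let $B$ be one of the eighteen division algebras of Takeuchi \cite{Tak}, numbered
(2)--(19) as in \cite[Table 2.1]{NS}. We take the fields, discriminants and signatures from
that table. We always have $h(F)=1$. By Eichler's norm theorem, $[k:F]$ then equals
$[P\Gamma:P\Gamma^1]$. This index is $2$ in the seven scalene classes
\begin{equation}\label{seven}
(4),\ (5),\ (9),\ (14),\ (15),\ (16),\ (17),
\end{equation}
and $1$ in the others. In the classes \eqref{seven}, $D$ is a prime $\pp$ and
$P\Gamma^*=P\Gamma$. The remaining scalene classes are (10), (11) and (19). The other eight
classes appear in Table 4.1, where $\pp_p$ is the prime over $p$.

\begin{center}
\begin{tabular}{cccc}\hline
class&$F$&$D$&$P\Gamma$\\ \hline
(3)&$\Q(\sqrt2)$&$\pp_2$&$\Delta(3,3,4)$\\
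(6)&$\Q(\sqrt5)$&$\pp_2$&$\Delta(5,5,2)$\\
(7)&$\Q(\sqrt5)$&$\pp_3$&$\Delta(5,5,3)$\\
(8)&$\Q(\sqrt5)$&$\pp_5$&$\Delta(3,3,5)$\\
(13)&$\Q(\cos\frac\pi8)$&$\pp_2$&$\Delta(3,3,8)$\\
(18)&$\Q(\sqrt2,\sqrt5)$&$\pp_2$&$\Delta(5,5,4)$\\ \hline
(2)&$\Q$&$\pp_2\pp_3$&$(0;2,2,3,3)$\\
(12)&$\Q(\cos\frac\pi9)$&$\pp_2\pp_3$&$(0;2,2,9,9)$\\ \hline
\end{tabular}

\smallskip
Table 4.1: Isosceles and quadrangle unit groups
\end{center}

\begin{prop}\label{two}
Let $B$ be in Table 4.1. Suppose that $V$ has exactly two elliptic points of order $e>1$, and
that some prime $\pp\mid D$ does not divide $e$. Put $\zeta=\exp(\pi i/e)$. Then
$\sigma\in\Aut(\C/F)$ fixes both points if $\sigma\zeta=\zeta$, and exchanges them otherwise.
\end{prop}

\begin{proof}
Let $P$ be one of the points, and let $z\in\HH$ lie over it. Since $P\Gamma=P\Gamma^1$, the
stabilizer of $z$ in $\Gamma^1$ is cyclic of order $2e$. It has a unique element $\xi$ with
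$\mu(\xi)=\zeta$. Let $r(P)$ be the class of $\xi$ in the field $\OO/\mathfrak P$.
Conjugation by $K$ acts trivially on this field, so $r(P)$ does not depend on $z$. The element
$\xi^2$ has order $e$ prime to $\pp$, so $r(P)\neq r(P)^{-1}$.

We have $\sigma\zeta=\zeta^{\pm1}$. Lemma~\ref{genus} gives $\sigma P=P_{\xi'}$ with
$\xi'\in\Gamma^1$, $\xi'\equiv\xi\bmod\mathfrak P$ and $\mu(\xi')=\sigma\zeta$. Hence
$r(\sigma P)=r(P)^{\pm1}$, with the same sign. Taking $\sigma=\iota$ shows that $r$
distinguishes the two points. The assertion follows.
\end{proof}

If $P\Gamma=\Delta(e_1,e_2,e_3)$, let $\varphi:\Gamma\backslash\HH\to\PP^1$ be the
hypergeometric modular function with values $1,-1,\infty$ at the vertices $z_1,z_2,z_3$ of
orders $e_1,e_2,e_3$. This is the normalization of \cite{NS}. In the classes (2) and (12) we
have $P\Gamma^*=\Delta(4,2n,2)$, with $n=3$ and $n=9$ respectively. There, let $t$ be the
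hypergeometric modular function of $\Gamma^*$ with values $0,1,\infty$ at the vertices of
orders $4,2n,2$.

\begin{thm}\label{hyp}
{\rm(I)} In the scalene classes, $(\varphi,\PP^1)$ is the canonical model over $k$. In the
classes \eqref{seven}, let $z_0$ be a regular fixed point of $M$. Then
\[
[C(M):M(\varphi(z_0))]=
\begin{cases}1&\text{if $\pp$ is inert in $M$,}\\ 2&\text{if $\pp$ ramifies in $M$.}\end{cases}
\]

{\rm(II)} In all six isosceles classes $\Delta(e,e,e')$, the canonical model is
\[
\bigl(2i\sin(\pi/e)\,\varphi,\ \PP^1\bigr),
\]
and $(\varphi,\PP^1)$ is not canonical.

{\rm(III)} In the classes {\rm(2)} and {\rm(12)}, the canonical model is the conic
$X_0^2+X_1^2+3X_2^2=0$ over $F$, with
\[
\psi=\bigl(1:\sqrt{t-1}:\sqrt{-t/3}\bigr).
\]
In particular $C(M)=M\bigl(\sqrt{t(z_0)-1},\sqrt{-3t(z_0)}\bigr)$ for every regular fixed
point $z_0$ of $M$ with $t(z_0)\neq\infty$.
\end{thm}

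\begin{rem}
The first sentence of (I) is \cite[Theorem 3.1 (I)]{NS}, except that the ground field is
taken there to be $F$. The rest of (I) shows that $k$ is needed. The function in (II) is the
$\tilde\varphi$ of \cite{NS} up to a rational factor, if the entry $\sin(\pi/5)$ in their
Table 3.1 is read as $\sqrt\rho$. Class (2) in (III) is known \cite{Elk}; we include it
because one proof covers both classes.
\end{rem}

\begin{proof}
(I) The vertices have distinct orders, so they are $k$-rational points of $V$. Hence
$\varphi\in k(V)$.

Consider a class in \eqref{seven}. If $\pp$ had a totally positive generator, an element of
$\OO$ with that reduced norm would lie in $\Gamma^*\smallsetminus F^\times\Gamma$. So $\pp$ is
not narrowly principal. Let $\Pi$ be a uniformizer of $B_\pp$, regarded as an idele. Since
$h(F)=1$, the map $[z,g]\mapsto[z,g\Pi]$ is an involution of $X_K$. By (S1) and (S2) it is
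defined over $F$ and exchanges the two components. The quotient $X^*$ is therefore a model of
$V$ over $F$. Its three vertices are $F$-rational, so $\varphi$ is an $F$-rational coordinate
on $X^*$.

By (S3), $\art_M(s)$ fixes the image of $z_0$ in $X^*$ exactly when
\[
s\in M^\times\bigl(\hat M^\times\cap(K\cup\Pi K)\bigr).
\]
If $\pp$ is inert, this group is $M^\times\hat\OO_M^\times$. If $\pp$ ramifies, it is
generated by $M^\times\hat\OO_M^\times$ and a uniformizer at the prime $\pp_M$ over $\pp$.
The ideal $\pp_M^2=\pp\OO_M$ is principal. The ideal $\pp_M$ is not, since its norm is $\pp$
and norms from $M^\times$ are totally positive. This gives the two degrees.

(II) By Table 4.1, Proposition~\ref{two} applies to the two vertices of order $e$. The third
vertex is rational. So $\varphi^\sigma=\varphi$ if $\sigma\zeta=\zeta$, and
$\varphi^\sigma=-\varphi$ otherwise. Hence $(\zeta-\zeta^{-1})\varphi$ lies in $F(V)$, and
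$\varphi$ does not. The uniqueness in Shimura's theorem gives the last assertion.

(III) The group $W=P\Gamma^*/P\Gamma\cong(\Z/2)^2$ acts on $V$ over $F$, by (S1) and the
identity $[\gamma z,1]=[z,\gamma^{-1}]$. The covering $V\to V/W$ is unramified outside
$t=0,1,\infty$. Since $V$ has genus zero, it has ramification index two over each of these
points. The fibres over $0$ and $1$ consist of the elliptic points of orders $2$ and $n$, and
the fibre over $\infty$ consists of the remaining ramification points. Each fibre is therefore
Galois stable, so $F(V/W)=F(t)$.

The ramification forces $\C(V)=\C(\sqrt t,\sqrt{t-1})$. By Kummer theory,
\[
F(V)=F\bigl(\sqrt{at},\sqrt{b(t-1)}\bigr)
\]
for some $a,b\in F^\times$. The points over $t=0$ have field of definition $F(\sqrt{-b})$. By
Proposition~\ref{two} with $e=2$ and $\pp=\pp_3$, this field is $F(i)$. The points over $t=1$
have field of definition $F(\sqrt a)$. By the same proposition with $e=n$ and $\pp=\pp_2$,
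this field is $F(\exp(\pi i/n))=F(\sqrt{-3})$. So we may take $b=1$ and $a=-1/3$. Finally
$1+(t-1)+3(-t/3)=0$.
\end{proof}

\section{Examples}

\paragraph{Example 5.1}
For $B=M_2(\Q)$ there is a cusp, and $q=\exp(2\pi iz)$ plays the role of $w_\xi$. The sum of
the distinct translates of $(dq/q)^2$ is $\theta\,dz^2$ with $\theta=(2\pi i)^2E_4$. Then
$4\theta\theta''-5\theta'^2$ is a cusp form of weight twelve with first term
$960(2\pi i)^6q$. So \eqref{JY} gives
\[
J=\frac{j}{960},\qquad Y=J\Bigl(J-\frac95\Bigr).
\]

\paragraph{Example 5.2}
Take class (8), with $P\Gamma=\Delta(3,3,5)$. Here $S=0$, so we may take $\chi=1$. Let
$E=F(\sqrt{-3})$ and $\lambda=1+\sqrt{-3}$, and let $\xi_0\in\OO$ be a square root of $-3$
which fixes $z_1$. Reduction modulo $\mathfrak P$ shows that $-\xi_0\notin\GG$. Hence
$c(z_1)=\lambda$, and $c(z_2)=\bar\lambda$ by \eqref{equiv} and Proposition~\ref{two}. So
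$\theta\,dz^2$ has double poles at $\varphi=1,-1$, with leading coefficients $\lambda/9$ and
$\bar\lambda/9$. It has at most a simple pole at $\infty$ and no other pole. This determines it:
\[
\theta\,dz^2=\frac49\,\frac{1+\sqrt{-3}\,\varphi}{(\varphi^2-1)^2}\,d\varphi^2
=-\frac43\,\frac{1+\psi}{(\psi^2+3)^2}\,d\psi^2,\qquad \psi=\sqrt{-3}\,\varphi .
\]
The series is rational in $\psi$ and not in $\varphi$. This agrees with
Theorem~\ref{hyp}~(II) and with the numerical result of \cite[Example 5.1]{NS}.

\paragraph{Example 5.3}
Take class (4), with $F=\Q(\sqrt3)$, $D=\pp_2$, $P\Gamma=\Delta(2,3,12)$ and $k=F(i)$. The
prime $2$ is totally ramified in $M=\Q(\sqrt3,\sqrt{-2})$. For a regular fixed point $z_0$ of
$M$, Theorem~\ref{hyp}~(I) shows that $M(\varphi(z_0))$ has index two in $C(M)$, and that
$C(M)=M(i,\varphi(z_0))$.

\end{document}
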